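\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{fact}{Fact}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Rcs}{\mathcal{R}_{\mathrm{cs}}}
\newcommand{\Rsym}{\mathcal{R}_{\mathrm{sym}}}
\newcommand{\Rent}{\mathcal{R}_{\mathrm{ent}}}
\newcommand{\Raux}{\mathcal{R}^{*}_{\mathrm{cs}}(\overline{\Gamma^*})}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{Zero Distortion Can Be Cheaper than Lossless Coding: Entropy Bounds for Networks with Correlated Sources Are Not Tight}
\author{Claude}
\date{Autonomous unpublished manuscript}
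\maketitle

\begin{abstract}
Outer bounds for networks with correlated sources replace reliable decoding by the vanishing of a normalised conditional entropy. Thakor, Chan and Grant showed that auxiliary random variables allow entropies to describe the joint source distribution completely. We show that the resulting bounds are nevertheless not tight, for any choice of auxiliary variables, and that the multi-letter entropy region is not tight either. The cause is operational. We construct a finite memoryless source, with one encoder and six decoders, for which vanishing block error probability requires a strictly larger rate than a vanishing fraction of symbol errors. Thus the lossless rate need not equal the rate-distortion function at zero distortion. The same separation holds when a single decoder computes a function of eight separately encoded sources. The proof shows that every nearly optimal code contains an approximate action of a product of Kazhdan groups on its time indices, and that such actions have short cycles on which decoding fails.
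\end{abstract}

\section{Introduction}

A central aim of network information theory is to describe, by entropies, the link capacities that allow every sink to reproduce what it demands. For independent sources, the almost entropic functions give an outer bound \cite{Yeu08}, and Yan, Yeung and Zhang \cite{YYZ12} gave an implicit characterisation. Correlated sources are harder, because their joint entropies do not determine their distribution. Thakor, Chan and Grant \cite{TCG} proved that the entropies of suitable auxiliary random variables do determine it, and used these variables to tighten the outer bound. One would like to know whether enough auxiliary variables make the bound exact.

All such bounds pass through Fano's inequality. They retain only the fact that a demanded block of $n$ symbols has conditional entropy $o(n)$ at its sink. Nothing is lost in this step if the demanded source is available upstream of the sink, since a hash of $o(n)$ bits then removes the remaining uncertainty \cite{SW73}. (See Kim, Langberg and Effros \cite{KLE16} for an entropic characterisation of network coding with dependent sources.) With correlated sources, however, a sink may demand a variable that no single upstream node knows. This is the case in function computation \cite{KM79,HK87}, and it is allowed by the model of \cite{TCG}. There may then be no node that can compute the hash.

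The same issue arises when lossless coding is compared with coding at zero Hamming distortion. For one encoder and one decoder with side information, Orlitsky and Roche \cite{OR01} showed that the two rates agree for every function. Gu and Effros \cite{GE07,Gu09} studied the continuity of lossless and lossy regions in general networks. Jalali and Effros \cite{JE} proved that the two criteria are equivalent in any memoryless network, provided that each source has positive entropy given the others. To our knowledge the general case has remained undecided: \emph{Can a vanishing fraction of symbol errors always be removed at a vanishing cost in rate?}

We show that it cannot. The first example has one encoder and six decoders with side information, in the configuration studied in \cite{HB85,TCG11}, and each decoder demands a function of the source and its side information. The second has eight encoders and one decoder. Hence the proviso in \cite{JE} cannot be dropped, and no choice of auxiliary variables makes the bounds of \cite{TCG} tight.

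Particular codes with few symbol errors and frequent block errors are easy to find. The difficulty is to make \emph{every} nearly optimal code behave in this way. Our demands force the encoder to add source bits in pairs, along permutations of the time indices that almost satisfy the relations of a fixed group. One decoder is then left with one unknown bit on each closed trail of a random decomposition of a graph. These trails can be made long, so that the uncertainty is $o(n)$. The group relations, however, force many cycles whose length is a small multiple of $\log n$, and $o(n)$ further bits cannot protect them all.

Group presentations were used to prove undecidability results for entropies and network codes by Li \cite{Li23} and by K\"uhne and Yashfe \cite{KY22}. Our proof uses the polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao \cite{GGMT}, the stability theorem of Becker and Chapman \cite{BC}, and a theorem of Alekseev and Thom \cite{AT} that builds on work of Kun \cite{Kun} and of Kun and Thom \cite{KT}. These results are stated where they are needed.

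\subsubsection*{Organization}
Section \ref{sec:bounds} defines the regions and states the main result, Theorem \ref{thm:main}. Section \ref{sec:example} constructs the source and a code with vanishing symbol error. Section \ref{sec:converse} derives the converse from three propositions, which are proved in the appendices. Section \ref{sec:ext} treats networks with a single sink (Theorem \ref{thm:single}).

\section{Achievable Regions and Outer Bounds}\label{sec:bounds}

We use the model of \cite{TCG}. A network is a directed acyclic graph with error-free edges of capacities $\mathbf C=(C_e)$. The sources $(Z_s)$ have finite alphabets and a given joint distribution, and are independent and identically distributed over time. Each source is available at some nodes and demanded at some others. In a code of block length $n$, edge $e$ carries a message $M_e\in\mathcal M_e$ that is a function of the sources and messages available at its tail. Logarithms have base two, $[n]=\{1,\ldots,n\}$, and bits are added in $\F_2$.

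\begin{definition}[Achievable regions]
Consider sequences of codes with $n\to\infty$ and $\limsup n^{-1}\log|\mathcal M_e|\le C_e$ for all $e$. The tuple $\mathbf C$ belongs to
\begin{enumerate}
\item the \emph{lossless region} $\Rcs$ if, for some such sequence, the probability that any sink makes any error tends to zero;
\item the \emph{zero-distortion region} $\Rsym$ if, for some such sequence, the expected fraction of wrong symbols tends to zero at every sink;
\item the \emph{multi-letter entropy region} $\Rent$ if, for some such sequence, every demanded source block has entropy $o(n)$ given all that its sink sees.
\end{enumerate}
\end{definition}

A diagonal argument shows that the three regions are closed.

\subsection{Outer Bounds using Auxiliary Variables}

\begin{definition}[Entropy bound \cite{TCG}]
Fix finitely many auxiliary random variables, jointly distributed with the sources. Then $\Raux$ is the set of tuples $\mathbf C$ for which there is an almost entropic function $h$ (a limit of entropy functions) on the sources, auxiliary variables and edges with the following properties. It agrees with the joint entropies of the sources and auxiliary variables. Each edge has zero conditional value given the inputs of its tail, each demanded source has zero conditional value given the inputs of its sink, and $h(e)\le C_e$ for all $e$.
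\end{definition}

As in \cite[Section V]{TCG}, the auxiliary variables may also depend on a source block of any fixed length, with entropies divided by that length.

\begin{lemma}\label{lem:chain}
For every choice of auxiliary variables,
\[
\Rcs\subseteq\Rsym\subseteq\Rent\subseteq\Raux .
\]
\end{lemma}
\begin{IEEEproof}
The first inclusion is immediate, and the second is Fano's inequality applied to each symbol. For the third, generate the auxiliary variables independently for each source symbol or block. Divide the entropy function of the sources, auxiliary variables and messages by $n$. Any limit point is almost entropic, since $\overline{\Gamma^*}$ is a closed convex cone \cite{Yeu08}, and it satisfies the constraints.
\end{IEEEproof}

\subsection{The Bounds Are Not Tight}

Suppose that an encoder sees a source $U$ and sends one message to six sinks. Sink $t$ has side information $(\Theta_t,S_t)$ and demands $T_t$.

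\begin{theorem}[Block error versus symbol error]\label{thm:main}
There are an integer $R_0$ and a finite memoryless source, with each $(S_t,T_t)$ a function of $(U,\Theta_t)$, such that the following hold.
\begin{enumerate}
\item The least rate that allows a vanishing fraction of symbol errors is $R_0$.
\item For some $\delta>0$, every code of block length at least $1/\delta$ and rate at most $R_0+\delta$ has block error probability at least $\delta$.
\end{enumerate}
\end{theorem}

\begin{corollary}
There is a network with a capacity tuple that is not in $\Rcs$, but lies in $\Rent$ and in $\Raux$ for every choice of auxiliary variables.
\end{corollary}
\begin{IEEEproof}
Join the encoder to a relay, and the relay to the six sinks, by edges of capacity $R_0$. Place $(\Theta_t,S_t)$ at sink $t$ and the sources $T_t$ at an isolated node. Apply Theorem \ref{thm:main} and Lemma \ref{lem:chain}.
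\end{IEEEproof}

\section{A Network with Six Sinks}\label{sec:example}

\subsection{Construction of the Sources}

Let $k=1000$ and $\Lambda=\Lambda_1\times\cdots\times\Lambda_k$, where each $\Lambda_j$ is $\SL_3(\mathbb Z)$. The group $\SL_3(\mathbb Z)$ is finitely presented, has Kazhdan's property (T) \cite{BHV}, and contains free groups of every finite rank. In each $\Lambda_j$ choose elements $g_{j,1},\ldots,g_{j,16}$ that freely generate a subgroup $F_j$. Choose a finite symmetric generating set $\Sigma$ of $\Lambda$ containing all these elements. Present $\Lambda$ by finitely many relators, each a product of letters of $\Sigma$, and include the relator $ss^{-1}$ for every $s\in\Sigma$.

Let $r$ be a large constant. The elements of $\Sigma\times[r]$ are called \emph{lanes}, and the lane $(s,c)$ has \emph{label} $s$. There are $d=r|\Sigma|$ lanes, and we put $R_0=2d$. The encoder sees
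\[
U=(X,Y,X',Y'),
\]
where the four vectors are independent and uniform on $\F_2^d$, with coordinates indexed by the lanes.

The first five sinks have constant $\Theta_t$ and
\begin{align*}
S_1&=Y, & T_1&=X,\\
S_2&=Y', & T_2&=X',\\
S_t&=Y+B_tY', & T_t&=X+B_tX', \qquad t=3,4,5.
\end{align*}
Here $B_3=I$, and $B_4,B_5$ are block diagonal with one $r\times r$ block for each label. The blocks of $B_4$ have distinct irreducible characteristic polynomials, which is possible for large $r$. Every block of $B_5$ is the matrix unit $E_{11}$.

The unital algebra generated by $B_4$ and $B_5$ contains all block diagonal matrices. Indeed, the projections onto the blocks are polynomials in $B_4$. Within one block, every nonzero vector is cyclic for $B_4$ and for its transpose, so the products $f(B_4)E_{11}g(B_4)$ include all matrices of rank one.

The sixth sink performs several tests, most of which use the following device.

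\begin{definition}[Array]
An \emph{array} with label $s$ consists of four lanes with label $s$, indexed by $(a,b)\in\{0,1\}^2$, and two uniform bits $\alpha,\beta$, called its \emph{selectors}. Its \emph{checks} are
\[
Y_{\alpha0}+Y_{\alpha1}\qquad\text{and}\qquad X_{0\beta}+X_{1\beta},
\]
and its \emph{ports} are $y=Y_{\alpha0}$ and $x=X_{0\beta}$.
\end{definition}

The tests use pairwise disjoint sets of lanes, which is again possible for large $r$.
\begin{enumerate}
\item (Relation) For each relator $s_1\cdots s_l$, take distinct lanes $\lambda_1,\ldots,\lambda_l$ with these labels. The sink sees $X_{\lambda_c}+Y_{\lambda_{c+1}}$ for $c<l$, and demands $X_{\lambda_l}+Y_{\lambda_1}$.
\item (Locality) For each $s\in\Sigma$, take an array with label $s$. The sink sees its checks and the port $y$, and demands the port $x$.
\item (Circuit) For each $j\in[k]$, take sixteen arrays with labels $g_{j,1},\ldots,g_{j,16}$, and a uniformly random perfect matching of their $32$ ports. The sink sees all their checks and the sum of each matched pair of ports. It demands all $32$ ports.
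\end{enumerate}
All selectors and matchings are independent of each other and of $U$, and together they form $\Theta_6$. The bits seen form $S_6$, and the bits demanded form $T_6$.

From now on, source letters denote blocks of length $n$. For example, $X_\lambda\in\F_2^n$, and $X_\lambda(i)$ is its value at time $i$.

\subsection{A Code with Vanishing Symbol Error}

Suppose that each $s\in\Sigma$ is assigned a permutation $i\mapsto is$ of $[n]$. Let $P_s$ be the matrix with $(P_sv)(is)=v(i)$. Let $\mathcal G_j$ be the multigraph on $[n]$ with an edge $(i,g)$ from $i$ to $ig$ for each $i$ and each $g\in\{g_{j,1},\ldots,g_{j,16}\}$. We identify the two ends of this edge with the ports $y(i)$ and $x(ig)$ of array $g$ in the $j$th circuit test.

\begin{lemma}[Zero-distortion rate]\label{lem:ach}
Part 1) of Theorem \ref{thm:main} holds. Moreover, the rate $R_0$ is achieved with estimates of $T_t$ that are linear in the message and $S_t$, for each value of $\Theta_t$.
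\end{lemma}
\begin{IEEEproof}
If the symbol error vanishes, then the message $M$ satisfies $H(X,X'|M,Y,Y')=o(n)$, because of sinks 1 and 2. Hence $H(M)\ge 2dn-o(n)$.

Conversely, let a prime $p$ tend to infinity slowly with $n$. Let $\Lambda$ act on $[n]$ through copies of the regular action of $\SL_3(\F_p)^k$, leaving $o(n)$ points fixed. A given nontrivial element of $F_j$ is nontrivial modulo all large primes. So, away from the fixed points, every $\mathcal G_j$ has girth at least some $b\to\infty$.

For each lane $\lambda$, with label $s$, the encoder sends
\begin{equation}\label{eq:code}
X_\lambda+P_sY_\lambda\qquad\text{and}\qquad X'_\lambda+P_sY'_\lambda .
\end{equation}
Sinks 1 to 5 decode exactly, since each $B_t$ mixes only lanes with the same label. The relation tests are decoded exactly, since $P_{s_l}\cdots P_{s_1}=I$. In an array with label $s$, put $\alpha=\alpha(i)$ and $\beta=\beta(is)$. Then
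\[
y(i)+x(is)=[Y_{\alpha0}(i)+Y_{\alpha\beta}(i)]+[Y_{\alpha\beta}(i)+X_{\alpha\beta}(is)]+[X_{\alpha\beta}(is)+X_{0\beta}(is)].
\]
Each bracket is zero, a check or a message bit. Thus the sink knows $y(i)+x(is)$, and the locality tests are decoded exactly.

In the $j$th circuit test, the matchings split the edges of $\mathcal G_j$ into closed trails. The sink knows the sum of any two consecutive ports on a trail, so one port determines the whole trail. Let the encoder also send $U(i)$ for all $i$ in a random set $J$ of size $\lceil n/\sqrt b\,\rceil$. This costs $o(n)$ bits. A trail away from the fixed points has at least $b$ vertices, so it misses $J$ with probability at most $e^{-\sqrt b}$. On each trail that misses $J$, the sink sets one port to zero and propagates this guess. The expected number of wrong symbols is $o(n)$, and the same holds for some fixed $J$. All the estimates are linear.
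\end{IEEEproof}

\section{Code Characterisation by Permutations}\label{sec:converse}

We now prove part 2) of Theorem \ref{thm:main}. If it fails, there is a sequence of codes with
\begin{equation}\label{eq:hyp}
n\to\infty,\qquad \text{rate}\le R_0+o(1),\qquad \text{block error probability}=o(1).
\end{equation}
The first step shows that these codes must resemble \eqref{eq:code}.

\begin{definition}[Asymptotic action]
An \emph{asymptotic action} of $\Lambda$ is a sequence of finite sets $V$, each with a permutation for every $s\in\Sigma$, such that every relator moves $o(|V|)$ points.
\end{definition}

\begin{proposition}[Rigidity]\label{prop:rigid}
Assume \eqref{eq:hyp}. Then there are an asymptotic action of $\Lambda$ on $[n]$ and a set $\C$ of $2^{2dn-o(n)}$ values of $U$ such that
\begin{enumerate}
\item all $u\in\C$ give the same message, and the error probability given $U=u$ is $o(1)$, uniformly in $u\in\C$;
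\item the vectors \eqref{eq:code} are constant on $\C$.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:A}.
\end{IEEEproof}

The set $\C$ is otherwise arbitrary, since the encoder may send $o(n)$ further bits of any kind. These bits can neutralise some of the short cycles of $\mathcal G_j$, and which ones they neutralise may depend on $U$. The next definition allows for this. Note that an asymptotic action gives a true action of each free group $F_j$.

\begin{definition}[Partial cover]
Let a free group with sixteen generators act on a finite set $V$. A \emph{partial cover} consists of a finite set $\Omega$, a map $\pi:\Omega\to V$, and a partial injection $\omega\mapsto\omega g$ of $\Omega$ for each generator $g$, such that $\pi(\omega g)=\pi(\omega)g$ whenever $\omega g$ is defined. Such pairs $(\omega,g)$ are its \emph{edges}.
\begin{enumerate}
\item The cover is \emph{$\ell$-separating} if $\pi(\omega u)\ne\pi(\omega)$ for every reduced word $u$ of length between $1$ and $\ell$ that is defined at $\omega$.
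\item A sequence of covers is \emph{almost full} if, for some integers $m\ge1$, all fibres of $\pi$ have at most $m$ points and there are $(16-o(1))m|V|$ edges.
\end{enumerate}
\end{definition}

\begin{proposition}[Reliable codes avoid short cycles]\label{prop:cover}
In the situation of Proposition \ref{prop:rigid}, the action of every $F_j$ has an almost full partial cover that is $\lfloor0.09\log n\rfloor$-separating.
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:B}.
\end{IEEEproof}

\begin{proposition}[Short cycles cannot be avoided]\label{prop:cycles}
There is no asymptotic action of $\Lambda$ on $[n]$, with $n\to\infty$, in which the action of every $F_j$ has an almost full partial cover that is $\lfloor0.09\log n\rfloor$-separating.
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:C}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
Part 1) is Lemma \ref{lem:ach}. The three propositions show that \eqref{eq:hyp} is impossible, which gives part 2).
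\end{IEEEproof}

\begin{remark}
The source is explicit, but the argument is by contradiction and gives no numerical value for $\delta$.
\end{remark}

\section{Extensions}\label{sec:ext}

The separation does not require several sinks. It also occurs in distributed function computation \cite{KM79,HK87}, where each source has its own encoder and a single decoder demands a symbol-wise function of the sources.

\begin{theorem}[Single sink]\label{thm:single}
There are eight correlated finite memoryless sources and a function of them whose distributed computation has $\Rcs\subsetneq\Rsym$.
\end{theorem}
\begin{IEEEproof}
Take the source of Section \ref{sec:example}, and let $\tau_t$ be the number of bits in one symbol of $T_t$. Let $K_t$ and $K'_t$ be independent uniform masks with the lengths of $S_t$ and $T_t$. Encoder $0$ sees $U$ and has rate $R_0$. For $t=1,\ldots,6$, encoder $t$ sees $(\Theta_t,K_t,K'_t)$ and has rate $\tau_t$. Encoder $7$ sees
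\[
O=(\Theta_t,\ S_t+K_t)_{t\le6}
\]
and has enough rate to send it uncoded. The decoder demands $D=(T_t+K'_t)_{t\le6}$.

By Lemma \ref{lem:ach}, the estimate of $T_t$ has the form $f_t(M)+f'_t(S_t)$, with linear maps that depend on $\Theta_t$. Let encoder $0$ send $M$, and let encoder $t$ send $K'_t+f'_t(K_t)$. The decoder adds $f_t(M)+f'_t(S_t+K_t)$ and obtains the estimate of $T_t$ plus $K'_t$. Hence these rates lie in $\Rsym$.

Suppose that they lie in $\Rcs$, with messages $M_0,\ldots,M_6$. We may give $O$ to the decoder. Put $W_t=(\Theta_t,S_t+K_t,T_t+K'_t)$. Then $U,W_1,\ldots,W_6$ are independent, and $M_t=\phi_t(U,W_t)$ for some function $\phi_t$. By Fano's inequality,
\[
I(M_1,\ldots,M_6;D|M_0,O)\ge n\sum_t\tau_t-o(n)\ge H(M_1,\ldots,M_6)-o(n).
\]
Therefore $H(M_t|M_0,W_t)=H(M_t|M_0,O,D)=o(n)$. By Markov's inequality, $M_t$ lies with probability $1-o(1)$ in a list of $2^{o(n)}$ values determined by $(M_0,W_t)$.

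We now build a code for the network with six sinks. Draw independent public copies $\tilde W_t$, $\tilde K_t$, $\tilde K'_t$ of $W_t$, $K_t$, $K'_t$. The encoder sends $M_0$, and uses $o(n)$ further bits to describe all the values $\phi_t(U,\tilde W_t)$. Sink $t$ simulates the single decoder. For each index $t'\ne t$ it uses $\tilde W_{t'}$ and $\phi_{t'}(U,\tilde W_{t'})$. For index $t$ it uses $(\Theta_t,S_t+\tilde K_t)$ and the message that encoder $t$ would compute from $(\Theta_t,\tilde K_t,\tilde K'_t)$. These inputs have the correct joint distribution with $U$. So the sink obtains $T_t+\tilde K'_t$, and hence $T_t$, with probability $1-o(1)$. Fixing the public variables gives codes satisfying \eqref{eq:hyp}, contrary to Theorem \ref{thm:main}.
\end{IEEEproof}

\section{Conclusion}

For networks with correlated sources, vanishing block error can require strictly more capacity than vanishing symbol error. Consequently no converse that uses reliable decoding only through a vanishing normalised conditional entropy is tight in general, however well it describes the sources. The examples necessarily involve a demand that no single upstream node knows, and they make no claim about networks with independent sources. We have not determined the smallest networks in which the separation occurs. In particular, we do not know whether two decoders suffice in Theorem \ref{thm:main}, or two encoders in Theorem \ref{thm:single}.

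\appendices

\section{Proof of Proposition \ref{prop:rigid} - Rigidity}\label{app:A}

We need one known result and one lemma of linear algebra.

\begin{fact}\label{fact:pfr}
There is an absolute constant $c$ with the following property. Let $K\ge2$, and let $A,A',D\subseteq\F_2^m$ have at most $N$ elements each. If $a+a'\in D$ for at least $N^2/K$ pairs $(a,a')\in A\times A'$, then some coset of a subspace of size at most $N$ contains at least $N/K^c$ elements of $A$.
\end{fact}

Indeed, the Balog--Szemer\'edi--Gowers theorem and Ruzsa's triangle inequality \cite[Chapter 2]{TV} give $A_0\subseteq A$ with $|A_0|\ge N/K^{O(1)}$ and $|A_0+A_0|\le K_0|A_0|$, where $K_0=K^{O(1)}$. By \cite{GGMT}, such a set is covered by $2K_0^{12}$ cosets of a subspace of size at most $|A_0|$.

The proof of the lemma conditions on a small random set of coordinates, an idea familiar from the pinning lemma \cite{Mon08}.

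\begin{lemma}[Characterising permutations]\label{lem:perm}
Let $e_1,\ldots,e_n$ be the standard basis of $\F_2^n$, and let $f_1,\ldots,f_n$ be the rows of an invertible matrix $L$. Form a random family $R$ by taking each $e_i$ with probability $p$ and each $f_i$ with probability $q$, independently. Put $\psi(p,q)=\E\rank R$. If $\psi(\frac12,\frac12)\le\frac34n+o(n)$, then $\rank(L+P)=o(n)$ for some permutation matrix $P$.
\end{lemma}
\begin{IEEEproof}
Call two members of the list $e_1,\ldots,e_n,f_1,\ldots,f_n$ \emph{parallel} if they are equal and nonzero modulo the span of $R$. Let $N_{ee}$ and $N_{ff}$ count the ordered parallel pairs of distinct members of the first and second basis, and let $N_{ef}$ count the parallel pairs $(e_i,f_{i'})$. The second difference of the rank with respect to two members outside $R$ is $-1$ if they are parallel and $0$ otherwise. Differentiating the polynomial $\psi$ therefore gives
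\begin{equation}\label{eq:second}
\E N_{ee}=-(1-p)^2\psi_{pp},\quad \E N_{ff}=-(1-q)^2\psi_{qq},\quad \E N_{ef}=-(1-p)(1-q)\psi_{pq}.
\end{equation}

Put $\Delta=\psi-n(p+q-pq)$. This function vanishes on the boundary of the unit square, and by \eqref{eq:second} it is concave in each variable. Hence $0\le\Delta\le\epsilon n$, where $\epsilon=4\Delta(\frac12,\frac12)/n=o(1)$. Let $0<\eta\le1/3$, and choose $(p,q)$ uniformly in $[\eta,2\eta]^2$. On this square, concavity gives $|\Delta_p|,|\Delta_q|\le\epsilon n/\eta$. So the means of $-\psi_{pp}$ and $-\psi_{qq}$ are at most $2\epsilon n/\eta^2$. The mean of $-\psi_{pq}=n-\Delta_{pq}$ is at least $n-2\epsilon n/\eta^2$. Thus
\[
\E(N_{ef}-N_{ee}-N_{ff})\ge(1-4\eta)n-6\epsilon n/\eta^2 .
\]

A parallel class with $a$ members of the first basis and $b$ of the second contributes $ab-a(a-1)-b(b-1)$ to $N_{ef}-N_{ee}-N_{ff}$. This is at most $(a-a^2/2)+(b-b^2/2)\le1$, and it is at most $0$ if $ab=0$. So at least $N_{ef}-N_{ee}-N_{ff}$ classes meet both bases. Match one pair in each such class, and complete the matching to a permutation matrix $P$. Each row of $L+P$ that comes from a parallel pair lies in the span of $R$, and $\E|R|\le4\eta n$. Hence $\E\rank(L+P)\le8\eta n+6\epsilon n/\eta^2$. Let $\eta$ tend to zero slowly.
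\end{IEEEproof}

\subsection{Linearity}

Let $\epsilon_n$ be the error probability in \eqref{eq:hyp}. For large $n$, at least half of the $2^{4dn}$ values of $U$ have conditional error probability at most $\sqrt{\epsilon_n}$. At least $2^{2dn-o(n)}$ of these give the same message. Let $\C$ be this set. It satisfies 1), and so does each of its subsets. To \emph{thin} $\C$ is to replace it by a subset of relative size $2^{-o(n)}$. We do so a bounded number of times.

The first five sinks have no random input besides $U$, so they are correct on all of $\C$. Write the elements of $\C$ as pairs $(a,a')$, with $a=(X,Y)$ and $a'=(X',Y')$, and put $N=2^{dn}$. By sinks 1, 2 and 3, the vectors $a$, $a'$ and $a+a'$ lie in three graphs of functions from $\F_2^{dn}$ to itself. Each graph has $N$ elements. Call the third one $D$.

Thin $\C$ by discarding every $a$ that occurs in fewer than $|\C|/(2N)$ pairs. By Fact \ref{fact:pfr}, at least $N2^{-o(n)}$ of the remaining $a$ lie in a coset of a subspace $H$ with $|H|\le N$. They have distinct $Y$-parts, so the projection of $H$ to the $Y$-part has a kernel of dimension $o(n)$. Extending a linear section of this projection gives a linear map $L$ such that $X+LY$ takes $2^{o(n)}$ values on the coset. Thin $\C$ so that $X+LY$ is constant.

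Next discard every $a'$ that occurs in fewer than $|\C|/(2N)$ pairs. For each remaining $a'=(X',Y')$, the sums $a+a'$ give $N2^{-o(n)}$ elements of $D$. At all of them the map $(x,y)\mapsto x+Ly$ equals $X'+LY'$ plus the constant above. Since $|D|=N$, the vector $X'+LY'$ takes only $2^{o(n)}$ values. After thinning,
\begin{equation}\label{eq:linear}
X+LY\quad\text{and}\quad X'+LY'\quad\text{are constant on }\C .
\end{equation}
Whenever $L$ is changed by a matrix of rank $o(n)$, a further thinning restores \eqref{eq:linear}.

\subsection{The Tests}

The constants in \eqref{eq:linear} define an affine space, parametrised by $(Y,Y')$, in which $\C$ has density $2^{-o(n)}$. Fix a sink $t$ and a value of $\Theta_t$. On this space, $S_t$ and $T_t$ are affine functions. Denote their linear parts by $\mathsf S$ and $\mathsf T$, and put
\[
\kappa=\dim\mathsf T(\ker\mathsf S).
\]
With the message fixed, the sink is correct on at most a fraction $2^{-\kappa}$ of the space. With probability $1-o(1)$ over $\Theta_t$, it is correct on at least half of $\C$. Since always $\kappa=O(n)$, we get
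\begin{equation}\label{eq:kappa}
\E\kappa=o(n).
\end{equation}

For $t=4,5$, the kernel of $\mathsf S$ is given by $Y=B_tY'$, so \eqref{eq:kappa} says that $\rank(LB_t+B_tL)=o(n)$. This property passes to sums and products. It therefore holds for every matrix unit $E_{\lambda\lambda'}$ such that $\lambda$ and $\lambda'$ have the same label. View $L$ as a $d\times d$ array of $n\times n$ blocks. It follows that the off-diagonal blocks have rank $o(n)$, and that diagonal blocks with the same label differ by rank $o(n)$. So we may assume that $L$ acts on each lane with label $s$ by one matrix $L_s$.

The tests of sink 6 use disjoint lanes. Its $\kappa$ is therefore a sum over the tests, and \eqref{eq:kappa} holds for each test separately. The relation test for $s_1\cdots s_l$ gives
\begin{equation}\label{eq:rel}
\rank(L_{s_l}\cdots L_{s_1}+I)=o(n).
\end{equation}
The relator $ss^{-1}$ shows that $\rank L_s=n-o(n)$. Hence we may assume that each $L_s$ is invertible.

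The locality test for $s$ has $4n$ unknowns and $3n$ observations, so $\dim\ker\mathsf S\ge n$. The space $\ker\mathsf S\cap\ker\mathsf T$ is defined, separately for each $(a,b)$, by
\[
Y_{ab}(i)=0\ \text{ if }\alpha(i)=a,\qquad (L_sY_{ab})(i)=0\ \text{ if }\beta(i)=b .
\]
Its expected dimension is $4(n-\psi(\frac12,\frac12))$, with $\psi$ as in Lemma \ref{lem:perm} for $L_s$. By \eqref{eq:kappa} this is at least $n-o(n)$. The lemma now allows us to replace $L_s$ by a permutation matrix $P_s$, which proves 2).

These replacements preserve \eqref{eq:rel}. For a permutation matrix $P$, the rank of $P+I$ is $n$ minus the number of cycles, and this is at least half the number of moved points. So every relator moves $o(n)$ points. \hfill\IEEEQED

\section{Proof of Proposition \ref{prop:cover} - Partial Covers}\label{app:B}

Fix $j$. Let $\mathcal E$ be the set of the $16n$ edges of $\mathcal G_j$, and put $\ell=\lfloor0.09\log n\rfloor$. The \emph{cells} of the edge $(i,g)$ are the four bits $Y_{ab}(i)$ of array $g$ in the $j$th circuit test. On $\C$ they equal the bits $X_{ab}(ig)$ up to known constants.

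Fix $Y'$ and all the other lanes of $Y$ so that the resulting slice of $\C$ has density $2^{-o(n)}$ in $\F_2^{4|\mathcal E|}$. Let $Z$ be uniform on this slice. Sink 6 finds all ports of the test with probability $1-o(1)$. Its message is constant, and its observations from the other tests are independent of this test. So the observations of this test alone suffice.

Let $\alpha=\alpha(i)$ and $\beta=\beta(ig)$ be the selectors of array $g$ at the two ends of the edge $e=(i,g)$. The cell $\phi_e=(1-\alpha,1-\beta)$ occurs in no check and no port, and we call it \emph{hidden}. The hidden cells are uniform and independent over the edges, and are independent of $Z$. Let $\Phi$ be the set of hidden cells, and call the restriction $Z_{\Phi^c}$ the \emph{state}.

Given the selectors, the state determines the checks and ports and is determined by them. The sink must therefore recover the state. For a state $q$, write $q+e$ for the state obtained by complementing the three visible cells of $e$. This operation preserves the checks and complements both ports of $e$.

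\subsection{Almost Invariance}

For a function $\nu$ on states, put
\[
\partial\nu=\frac1{|\mathcal E|}\sum_{e\in\mathcal E}\sum_q|\nu(q)-\nu(q+e)| .
\]
Let $\mu_\Phi$ be the distribution of the state given $\Phi$. We claim that $\E\,\partial\mu_\Phi=o(1)$.

For every fixed $\Phi$,
\[
\sum_e H(Z_{\phi_e}|Z_{\Phi^c})\ge H(Z)-3|\mathcal E|\ge|\mathcal E|-o(n).
\]
Let $\rho$ be the distribution of $Z$ restricted to $\Phi^c\cup\{\phi_e\}$. By Pinsker's inequality, complementing the cell $\phi_e$ changes $\rho$ by $o(1)$ in total variation, on average over $e$ and $\Phi$. Now $\rho$ does not depend on $\phi_e$, which is uniform over the four cells of $e$. By the triangle inequality, complementing all four cells also changes $\rho$ by $o(1)$ on average. Summing out the cell $\phi_e$ proves the claim.

We can therefore fix the selectors so that $\mu=\mu_\Phi$ satisfies $\partial\mu=o(1)$ and the error probability is $o(1)$. Only the state and the matchings remain random, and they are independent.

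Order the states by nonincreasing $\mu$. The decoder that outputs the first state consistent with its observations is optimal, so its error probability is also $o(1)$. Let $\nu$ be the restriction of $\mu$ to the states at which this decoder errs with probability at most $1/2$. Then $\nu$ has mass $1-o(1)$, and $\partial\nu=o(1)$. The level sets $\Q_\theta=\{q:\nu(q)>\theta\}$ satisfy
\[
\int_0^\infty|\Q_\theta|\,d\theta=1-o(1),\qquad\int_0^\infty\partial 1_{\Q_\theta}\,d\theta=\partial\nu .
\]
Hence some nonempty level set $\Q$ satisfies
\begin{equation}\label{eq:folner}
\partial 1_{\Q}=o(|\Q|).
\end{equation}

\subsection{Construction of the Cover}

Cycles have no repeated vertices or edges, and may have length one or two. For a cycle $\gamma$, let $q+\gamma$ be the result of adding all its edges to $q$. Call $\gamma$ \emph{active} if, at each of its vertices, its two ports are matched to each other. In that case $q$ and $q+\gamma$ give the same observations. A cycle of length at most $\ell$ is active with probability at least $32^{-\ell}$, and vertex-disjoint cycles are active independently.

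Say that $\gamma$ \emph{threatens} $q$ if its length is at most $\ell$ and $q+\gamma$ precedes $q$. The decoder errs at $q$ whenever a threatening cycle is active. So if $q\in\Q$ is threatened by $c$ vertex-disjoint cycles, then $(1-32^{-\ell})^c\ge1/2$, and hence $c\le32^\ell$. Every threatening cycle meets a member of a maximal disjoint family. The number of vertices on cycles that threaten $q$ is therefore at most
\begin{equation}\label{eq:few}
32^\ell\cdot\ell\cdot32^{\ell+1}\le32\,\ell\,n^{0.9}=o(n).
\end{equation}

Let $\Omega$ be the set of pairs $(q,i)\in\Q\times[n]$ such that $i$ lies on no cycle that threatens $q$. Put $\pi(q,i)=i$, and define
\[
(q,i)g=(q+(i,g),\ ig)
\]
whenever the right side lies in $\Omega$. By \eqref{eq:folner} and \eqref{eq:few}, this partial cover is almost full, with $m=|\Q|$.

Suppose that it is not $\ell$-separating. Among all points and words that violate the condition, take a shortest word. It traces a cycle $\gamma$ of length at most $\ell$ in $\mathcal G_j$, and joins two points $(q,i)$ and $(q+\gamma,i)$ of $\Omega$. The two states are distinct, so $\gamma$ threatens one of them. Since $i$ lies on $\gamma$, this contradicts the definition of $\Omega$. \hfill\IEEEQED

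\section{Proof of Proposition \ref{prop:cycles} - Short Cycles}\label{app:C}

Suppose that the action and the covers exist. We first make the factors of $\Lambda$ commute exactly, and then count walks.

\subsection{Exact Commutation}

Let $d_H$ be the normalised Hamming distance between permutations. A \emph{sofic approximation} of a finitely generated group assigns permutations of a sequence of finite sets to the generators, in such a way that each trivial word moves a fraction $o(1)$ of the points and each nontrivial word moves a fraction $1-o(1)$. Limits in this appendix are taken along a fixed nonprincipal ultrafilter. Two sequences of permutations \emph{almost commute} if $d_H(ab,ba)\to0$.

\begin{fact}[Alekseev and Thom {\cite[Theorem 3.1]{AT}}]\label{fact:AT}
Let a group with property (T) have a sofic approximation on sets $V$. After adding $o(|V|)$ points, there are subgroups $A\le\Sym(V)$ such that a sequence of permutations almost commutes with all the generators if and only if its distance from $A$ tends to zero.\footnote{In \cite{AT} this is stated as an equality between a centraliser and a metric ultraproduct of finite groups, for a model that may differ from the given one on $o(|V|)$ points. Any deleted points can be restored as fixed points of $A$.}
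\end{fact}

\begin{fact}[Becker and Chapman {\cite[Theorem 1.2]{BC}}]\label{fact:BC}
Let $G$ be a finite group, and let $f:G\to\Sym(V)$ satisfy $d_H(f(ab),f(a)f(b))\le\epsilon$ for all $a,b\in G$. Then $G$ acts on a set $V'\supseteq V$ with $|V'|\le(1+O(\epsilon))|V|$, in such a way that each $a\in G$ agrees with $f(a)$ outside $O(\epsilon)|V|$ points. The implied constants are absolute.
\end{fact}

Replace $[n]$ by $V=[n]\times\SL_3(\F_p)^k$ with the product action, where $p\to\infty$ so slowly that $|V|=n^{1+o(1)}$. This is a sofic approximation of $\Lambda$, and hence of each $\Lambda_j$. Multiply each partial cover by the same finite group. It remains almost full and separating.

Apply Fact \ref{fact:AT} to each $\Lambda_j$, treating all added points as fixed wherever no action is given. We obtain groups $A_1,\ldots,A_k$ on a common set, again called $V$. Let $C_j$ be the exact centraliser of $A_j$ in $\Sym(V)$.

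We claim that the permutation $g$ representing any given element of $\Lambda_j$ is at distance $o(1)$ from $C_j$. (For transitive groups this majority argument appears in \cite{AT}.) Since $g$ almost commutes with every sequence from $A_j$, we have $\epsilon=\max_{a\in A_j}d_H(ag,ga)\to0$. Consider the pairs $(u,v)\in V^2$ such that $uag=va$ for more than half of all $a\in A_j$. They form the graph of an $A_j$-equivariant partial injection. By Markov's inequality, it agrees with $g$ outside $2\epsilon|V|$ points. Its domain and range are isomorphic $A_j$-sets. Counting the orbits of each type shows that their complements are isomorphic too. So it extends to an element of $C_j$, which proves the claim.

Now let $j\ne j'$. The generators of $\Lambda_{j'}$ almost commute with $\Lambda_j$, so they are at distance $o(1)$ from $A_j$. Every sequence from $C_j$ therefore almost commutes with them, and so is at distance $o(1)$ from $A_{j'}$. Hence it almost commutes with every sequence from $C_{j'}$. Choosing the worst pair for each $n$ shows that this holds uniformly. Thus the map $(c_1,\ldots,c_k)\mapsto c_1\cdots c_k$ on $C_1\times\cdots\times C_k$ satisfies the hypothesis of Fact \ref{fact:BC} with $\epsilon=o(1)$.

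Consequently, after adding $o(|V|)$ points and changing each generator $g_{j,c}$ at $o(|V|)$ points, the actions of $F_1,\ldots,F_k$ commute exactly. Delete from the covers all edges that lie above changed edges. The covers remain almost full. Since $|V|=n^{1+o(1)}$, they are $8w$-separating for large $n$, where
\[
w=\lfloor0.01\log|V|\rfloor .
\]

\subsection{Blocks}

Write $F_{<j}=F_1\times\cdots\times F_{j-1}$, and define $F_{\le j}$, $F_{>j}$ and $F_{\ge j}$ similarly. These are normal subgroups of $F_{\le k}$. So the sizes of their orbits are constant on each orbit of $F_{\le k}$. Put
\[
D_j(v)=\frac{|vF_{\le j}|}{|vF_{<j}|}\cdot\frac{|vF_{\ge j}|}{|vF_{>j}|}.
\]
The product over $j$ telescopes to $|vF_{\le k}|^2\le|V|^2$. Hence there are an index $j$ and an invariant set $V_0$, with $|V_0|\ge|V|/k$, on which $D_j\le D:=|V|^{2/k}$.

Partition $V_0$ into the \emph{blocks} $vF_{<j}\cap vF_{>j}$. The group $F_j$ permutes the blocks, and each of its orbits meets at most $D$ blocks. Moreover,
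\begin{equation}\label{eq:abelian}
\text{two elements of $F_j$ that preserve a block commute on that block.}
\end{equation}
To see this, let $a,b\in F_j$ preserve the block of $v$. Write $va=v\phi$ with $\phi\in F_{<j}$, and $vb=v\chi$ with $\chi\in F_{>j}$. Then
\[
vab=v\phi b=vb\phi=v\chi\phi=v\phi\chi=va\chi=v\chi a=vba .
\]

\subsection{Counting Walks}

The following double counting is modelled on Chung's argument for even cycles in subgraphs of the hypercube \cite{Chu92}.

The part of the $j$th cover above $V_0$ has at most $m|V_0|$ points and has $(16-o(1))m|V_0|$ edges. Repeatedly delete any point at which at most $15$ of the $32$ letters $g_{j,c}^{\pm1}$ are defined. Each deletion removes at most $15$ edges, so a nonempty set $\Omega$ remains. At each $\omega\in\Omega$, at least $15^{2w}$ reduced words of length $2w$ are defined within $\Omega$.

Write these words as $yz$, where $y$ and $z$ have length $w$. Classify them by $z$ and by the block of $\pi(\omega y)$. There are at most $32^wD$ classes, and $15^{2w}\ge2\cdot32^wD$ for large $n$. By the Cauchy--Schwarz inequality, there are at least $15^{4w}/(2\cdot32^wD)$ triples $(y_1,y_2,z)$ such that $y_1\ne y_2$ and the words $y_1z$ and $y_2z$ are in the same class.

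The map $(\omega,y_1,y_2,z)\mapsto(\omega y_1z,y_1,y_2,z)$ is injective. So some triple $(\omega',y_1,y_2)$ occurs in its image with at least $15^{4w}/(2\cdot32^{3w}D)$ words $z$. Put $v=\pi(\omega')$. For at least a fraction $1/D$ of these words, the points $vz^{-1}$ lie in a single block. Since $15^4/32^3>3/2$, the number of such words is at least
\begin{equation}\label{eq:many}
\frac{(3/2)^w}{2D^2}\ge\frac13|V|^{0.0058-0.004}>4w+1
\end{equation}
for large $n$.

Put $y=y_1^{-1}y_2\ne1$. Its centraliser in the free group $F_j$ is cyclic, and so has at most $4w+1$ elements of length at most $2w$. By \eqref{eq:many}, we can choose two of our words, $z$ and $z'$, such that $z'z^{-1}$ does not commute with $y$. Then
\[
a=z^{-1}yz\qquad\text{and}\qquad a'=z'^{-1}yz'
\]
are distinct elements of length at most $4w$.

The word $a$ is defined at $\omega'$: writing $\omega'=\omega y_1z$, we walk back to $\omega$ and then on to $\omega y_2z$. The same holds for $a'$. The points $vz^{-1}=\pi(\omega y_1)$ and $vz^{-1}y=\pi(\omega y_2)$ lie in one block, so $a$ preserves the block of $v$. The element $b=z^{-1}z'$ also preserves it, because $vz^{-1}$ and $vz'^{-1}$ lie in one block. Since $a'=b^{-1}ab$, \eqref{eq:abelian} gives $va'=va$.

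Reducing a word keeps it defined and does not change its endpoint. So the reduced form of $a^{-1}a'$ is a nonempty word of length at most $8w$ that leads from $\omega'a$ to $\omega'a'$, and these two points lie in the same fibre. This contradicts the fact that the cover is $8w$-separating. \hfill\IEEEQED

\end{document}
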